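\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On distinct cross-ratios and nearest neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short self-contained proof is given of Rudnev's superquadratic lower bound
for the number of cross-ratios of a finite set $A$ of real or complex numbers.
One lemma on nearest neighbours, together with a count of close pairs and
triples, replaces the three incidence theorems behind the original proof. The
resulting estimate $|C[A]|\gg |A|^{2+\frac29}\log^{-\frac59}|A|$ is stronger
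than the original one over both fields.
\end{abstract}
\maketitle

\section{Introduction and results}

The cross-ratio of four distinct complex numbers is
$$
[a,b,c,d]:=\frac{(a-b)(c-d)}{(a-c)(b-d)}.
$$
For a finite set $A\subset\C$ with $|A|\geq4$, let $C[A]$ be the set of its
values on quadruples of distinct elements of $A$. We write $X\ll Y$, $Y\gg X$ or
$X=O(Y)$ when $X$ is at most an absolute constant times $Y$.

\medskip
The bound $|C[A]|\gg|A|^2$ follows from the work of Solymosi and Tardos
\cite{ST}, and was found independently for real $A$ by Jones \cite{J}. Rudnev
\cite[Theorem 1]{R}, who suggested that the true exponent is $3$, proved that
\begin{equation}\label{old}
|C[A]|\gg|A|^{2+\frac2{11}}\log^{-\frac6{11}}|A|\quad(A\subset\C),
\qquad\quad
|C[A]|\gg|A|^{2+\frac2{11}}\quad(A\subset\R).
\end{equation}
We know of no other proof of \eqref{old}, and of no later improvement. Rudnev's
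proof calls on three incidence theorems. The first is the Solymosi--Tardos bound
for the number of rich M\"obius transformations. The second is the
Szemer\'edi--Trotter theorem for complex Cartesian products. The third, which
removes the logarithm for real $A$, is a point--plane bound of Sharir and
Solomon \cite{SS}, itself resting on the theory of cutting pseudo-circles into
pseudo-segments \cite{ANP}, \cite{MT}.

This note proves \eqref{old} from first principles, treating both fields at
once. Beyond the basic properties of M\"obius transformations and convex
polytopes, it uses only Euler's formula and the Cauchy--Schwarz inequality. The
exponent improves along the way.

\begin{theorem}\label{main}
Every finite $A\subset\C$ with $|A|\geq4$ satisfies
$$
|C[A]|\gg|A|^{2+\frac29}\log^{-\frac59}|A|.
$$
In particular, $|C[A]|\gg|A|^{2+\frac2{11}}$, whether $A$ is real or complex.
\end{theorem}

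From \cite{R} we keep the idea of passing to pentuples, and the identities
\eqref{ids} below, whose use in this manner originates with Shkredov \cite{Sh}.
They show that the set $G$ in the next statement is large when $C=C[A]$. The new
step is the following bound in the opposite direction. In \cite{R} the
Szemer\'edi--Trotter theorem gives the exponent $\frac{11}6$ at this point.

\begin{proposition}\label{graph}
Let $C\subset\C\setminus\{0,1\}$ be finite, and let
\begin{equation}\label{G}
G=\Big\{(x,y)\in C\times C:\ \frac xy\in C,\ \ \frac{1-x}{1-y}\in C\Big\}.
\end{equation}
Then $|G|\ll|C|^{\frac95}$.
\end{proposition}

This dispenses with the second of the three theorems above, and the gain in the
exponent dispenses with the third. The first follows in a few lines from the
same two lemmas as the proposition.

\medskip
The method has several sources. Discs around nearest neighbours, and the
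recovery of a quadruple from two close pairs, come from Solymosi's proof of the
sum-product exponent $\frac54$ over $\C$ \cite{So}. Choosing close pairs within
the fibres of a sparse set is the proximity idea of Solymosi and Zahl \cite{SZ},
who use it over $\R$ together with an incidence theorem. Lemma \ref{few} is a
standard fact about higher order Delaunay graphs (see e.g.\ \cite{AB}), proved
by the sampling method of Clarkson and Shor \cite{ClS}. The estimate \eqref{mk}
is due to Solymosi and Tardos \cite[Theorem 4]{ST}, as is the idea of deriving
it from the M\"obius invariance of circles, and its consequence \eqref{lower}
appears in \cite{J} for real $A$ and in \cite{R}. The observation added here is
that a single choice of neighbours in a row of $G$ serves for $x$, $\frac xy$
and $\frac{1-x}{1-y}$ simultaneously.

\section{Proofs of main results}

\subsubsection*{Preliminaries}
Identify $\C\cup\{\infty\}$ with a sphere in $\R^3$ by stereographic projection.
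A {\em cap} is the intersection of this sphere with a closed half-space. Closed
discs in $\C$ are caps. A M\"obius transformation takes caps to caps, and is
determined by its values at three points.

Let $X\subset\C$ be finite and $s\geq2$ be real. An ordered pair or triple of
distinct points of $X$ is {\em $s$-close in $X$} if it lies in a cap containing
at most $s$ points of $X$. The first lemma says that there are few close tuples,
and the second one produces many of them.

\begin{lemma}\label{few}
There are $O(s|X|)$ pairs and $O(s^2|X|)$ triples which are $s$-close in $X$.
\end{lemma}

\begin{proof}
Form $R\subseteq X$ by keeping each point independently with probability $1/s$.
As $R$ lies on a sphere, it is the vertex set of its convex hull in $\R^3$,
which has at most $3|R|$ edges by Euler's formula. If a closed half-space
contains exactly two vertices of a convex polytope, they span an
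edge.\footnote{Let $u,v$ be the vertices in the half-space $\{\ell\geq0\}$, with
$\ell(u)\geq\ell(v)$. If equality holds, the segment $uv$ is the face on which
$\ell$ is largest. Otherwise $\ell$ increases along some edge leaving $v$, and
this edge can only end at $u$.} So an $s$-close pair spans an edge whenever it
is kept and the other points of $X$ in its cap are not. This has probability at
least $s^{-2}(1-1/s)^{s-2}\geq\frac1{3s^2}$. The expected number of edges is at
most $3|X|/s$, so there are at most $9s|X|$ unordered $s$-close pairs.

Hence some point forms an $s$-close pair with at most $18s$ others, and so
belongs to $O(s)$ close pairs and $O(s^2)$ close triples. Delete this point. The
close tuples not containing it stay $s$-close, and the lemma follows by
induction on $|X|$.
\end{proof}

\begin{lemma}\label{many}
Let $B,X\subset\C$ be finite, with $|B|\geq3$, and let $s\geq78|X|/|B|$. Suppose
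that M\"obius transformations $\tau_1,\tau_2,\tau_3$, not necessarily distinct,
map $B$ into $X$. Then for at least half of the points $b\in B$ there is a triple
$T=(b,b',b'')$ in $B$ such that $\tau_1(T)$, $\tau_2(T)$, $\tau_3(T)$ are all
$s$-close in $X$.
\end{lemma}

\begin{proof}
For $b\in B$, let $D_b$ be the smallest closed disc centred at $b$ which contains
two other points $b',b''$ of $B$. No point $z$ lies in more than $13$ of these
discs. Otherwise three of their centres, all different from $z$, would lie in one
of six half-open $60^\circ$ sectors with apex $z$. If $b$ is the farthest of the
three from $z$, the other two are at distance less than $|b-z|$ from $b$. They
are then interior to $D_b$, contrary to its minimality.

The set $Y=\tau_1^{-1}(X)\cup\tau_2^{-1}(X)\cup\tau_3^{-1}(X)$ therefore
satisfies
$$
\sum_{b\in B}|D_b\cap Y|\leq13|Y|\leq39|X|.
$$
Thus $|D_b\cap Y|\leq s$ for at least half of the points $b$. For these, each cap
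$\tau_i(D_b)$ contains $\tau_i(T)$ and at most $s$ points of $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
Let $N=|C|$; we may assume that $|G|\geq6N>0$. Put $s=156N^2/|G|$, and let $\Pi$
be the set of $s$-close pairs in $C$. By Lemma \ref{few},
\begin{equation}\label{pi}
|\Pi|\ll N^3/|G|.
\end{equation}
Let $S$ be the set of $(x,x',y)\in C^3$ for which all three pairs
$$
(x,x'),\qquad\Big(\frac xy,\frac{x'}y\Big),\qquad
\Big(\frac{1-x}{1-y},\frac{1-x'}{1-y}\Big)
$$
belong to $\Pi$. The rows $B_y=\{x:(x,y)\in G\}$ of size at least
$|G|/(2N)\geq3$ account for at least half of $G$. Apply Lemma \ref{many} to each
such row, with $X=C$ and the maps taking $x$ to $x$, $\frac xy$ and
$\frac{1-x}{1-y}$. This gives $|S|\geq|G|/4$.

By Cauchy--Schwarz, there are at least $|S|^2/|\Pi|$ quadruples $(x,x',y,z)$ with
both $(x,x',y)$ and $(x,x',z)$ in $S$. Such a quadruple is determined by the two
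pairs
$$
\Big(\frac xy,\frac{x'}y\Big)\in\Pi,\qquad
\Big(\frac{1-x}{1-z},\frac{1-x'}{1-z}\Big)\in\Pi.
$$
Indeed, these pairs give the ratios $\lambda=\frac{x'}x$ and
$\mu=\frac{1-x'}{1-x}$, which satisfy $(\mu-\lambda)x=\mu-1$. The right-hand side
is non-zero because $x\neq x'$, so we recover $x$, and then $x'$, $y$ and $z$.

It follows that $|S|^2\leq|\Pi|^3$. By \eqref{pi} we get $|G|^2\ll N^9/|G|^3$,
that is, $|G|\ll N^{\frac95}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=|A|$ and $C=C[A]$; we may assume that $n\geq5$. For distinct $a,b,c$, the
M\"obius transformation $\phi_{abc}(z)=[a,b,c,z]$ satisfies
$$
\phi_{abc}(z)=\frac{a-b}{a-c}\cdot\frac{c-z}{b-z},\qquad
1-\phi_{abc}(z)=\frac{b-c}{a-c}\cdot\frac{a-z}{b-z}.
$$
In particular $0,1\notin C$, and we define $G$ by \eqref{G}. To a pentuple
$(a,b,c,d,e)$ of distinct elements of $A$ assign the point
$(x,y)=(\phi_{abc}(d),\phi_{abc}(e))$. It lies in $G$, since the two formulae
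give
\begin{equation}\label{ids}
\frac xy=[d,c,b,e],\qquad\frac{1-x}{1-y}=[d,a,b,e].
\end{equation}
If $(a',b',c',d',e')$ is assigned the same point, then
$\phi_{a'b'c'}^{-1}\circ\phi_{abc}$ takes the first pentuple to the second. For a
M\"obius transformation $\tau$, write $A_\tau=A\cap\tau^{-1}(A)$. There are
$\gg n^5$ pentuples, so by Cauchy--Schwarz
\begin{equation}\label{cs}
n^{10}\ll|G|\sum_{\tau:\,|A_\tau|\geq5}|A_\tau|^5.
\end{equation}

For $5\leq k\leq n$, let $M_k$ be the number of $\tau$ with $|A_\tau|\geq k$, and
put $s=78n/k$. For each such $\tau$, apply Lemma \ref{many} with $B=A_\tau$,
$X=A$ and the maps $\mathrm{id},\tau,\tau$. It gives at least $k/2$ triples $T$
such that $T$ and $\tau(T)$ are both $s$-close in $A$. The pair $(T,\tau(T))$
determines $\tau$, so Lemma \ref{few} yields $kM_k\ll(s^2n)^2$, that is,
\begin{equation}\label{mk}
M_k\ll n^6/k^5.
\end{equation}
Each dyadic range $k\leq|A_\tau|<2k$ thus contributes $O(n^6)$ to the sum in
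\eqref{cs}, whence
\begin{equation}\label{lower}
|G|\gg n^4/\log n.
\end{equation}
Proposition \ref{graph} now gives
$|C|\gg|G|^{\frac59}\gg n^{\frac{20}9}\log^{-\frac59}n$. The last claim of the
theorem follows because $\frac29>\frac2{11}$.
\end{proof}

\begin{remark}
For real $A$, neither sampling nor Euler's formula is needed. A cap meets the
circle $\R\cup\{\infty\}$ in an arc, so an $s$-close tuple in $X\subset\R$ lies
among at most $s$ cyclically consecutive elements of $X$, and Lemma \ref{few} is
immediate.
\end{remark}

\section{More on Proposition \ref{graph}}

The points of $G$ are four-fold intersection points of four pencils of lines.
For four pencils of $m$ lines with non-collinear centres, Chang and Solymosi
\cite{ChS} showed that there are $O(m^{2-\delta})$ such points for some
$\delta>0$, and Roche-Newton and Warren \cite{RW} obtained
$O(m^{\frac{11}6})$. As a by-product, the argument above improves this too.

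\begin{corollary}
Consider four pencils of $m$ lines in the real or complex projective plane, whose
centres are distinct and not all collinear. Then $O(m^{\frac95})$ points lie on a
line from each pencil.
\end{corollary}

\begin{proof}
Some line contains exactly two of the centres. Send it to infinity, and choose
coordinates so that these two pencils are vertical and horizontal, and the other
two centres are $(0,\alpha)$ and $(1,\beta)$. With $O(1)$ exceptions, the lines
of the four pencils are level sets of
$$
x,\qquad y,\qquad\frac x{y-\alpha},\qquad\frac{1-x}{y-\beta}.
$$
Let $C$ consist of the corresponding values other than $0,1,\alpha,\beta$, so
that $|C|\leq4m$. Outside $O(1)$ lines, every point to be counted has all four
values in $C$. Any line misses one of the centres, and so carries at most $m$ of
the points. Finally, the proof of Proposition \ref{graph} uses only that each of
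the denominators $y$ and $1-y$ is non-zero and determines $y$. It therefore
applies with $y-\alpha$ and $y-\beta$ in their place.
\end{proof}

\end{document}
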